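\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\unit}{\boldsymbol{1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cRz}{\mathcal R^{(0)}}
\newcommand{\tC}{\widetilde C}
\newcommand{\tV}{\widetilde V}
\newcommand{\hS}{\widehat S}
\newcommand{\hrho}{\hat\rho}
\newcommand{\hGamma}{\widehat\Gamma}
\newcommand{\iu}{\mathtt{i}}
\newcommand{\ov}{\overline}
\newcommand{\orb}{{\rm orb}}
\newcommand{\tch}{\widetilde{\operatorname{ch}}}
\newcommand{\tTd}{\widetilde{\operatorname{Td}}}
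\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mir}{Mir}
\DeclareMathOperator{\mir}{mir}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Integral structures and moment polytopes]
{Integral structures in toric mirror symmetry
via volumes and lattice points of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Iritani's theorem that mirror symmetry for a
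weak Fano toric orbifold identifies the lattice of Lefschetz thimbles
with the $\hGamma$-integral structure. The proof rests on two
computations with moment polytopes. The oscillatory integral over the
real thimble is an average of their volumes, and the intersection
numbers of its monodromy translates count their lattice points.
The unimodularity hypothesis of the original theorem is not needed.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Mirror symmetry identifies the quantum $D$-module of a weak Fano toric
orbifold $\cX$ with the $D$-module of oscillatory integrals of a family
of Laurent polynomials $W_q\colon Y_q\to\C$. Each side carries a
lattice. On the mirror side it is the lattice $\Lambda$ of Lefschetz
thimbles. On the quantum cohomology side it is the
\emph{$\hGamma$-integral structure} of Iritani \cite{Iri09} (see also
Katzarkov--Kontsevich--Pantev \cite{KKP}), which consists of the flat
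sections
\[
\cZ_K(E)=(2\pi)^{-n/2}L(\tau,z)z^{-\mu}z^{\rho}
\left(\hGamma(T\cX)\cup(2\pi\iu)^{\deg/2}\inv^*\tch(E)\right),
\qquad E\in K(\cX).
\]
Here $K(\cX)$ is the topological $K$-group and $\rho=c_1(\cX)$.
The main theorem of \cite{Iri09} says that the two lattices agree.
In this paper we derive it, together with the mirror isomorphism
itself, from the geometry of the moment polytope.

\begin{theorem}[{cf.\ \cite[Proposition 4.8, Theorem 4.11]{Iri09}}]
\label{thm:main}
Let $\cX$ be a projective toric orbifold whose initial data satisfy
$\hrho\in\cl(\tC)$ (Section \ref{subsec:toric}), and assume the mirror
theorem \eqref{eq:mirrorthm}. Near $q=0$ there is an isomorphism $\Mir$
from the B-model $D$-module to the pull-back of the quantum $D$-module
by the mirror map. It preserves connections and pairings and sends the
class of the volume form to $\unit$. Under $\Mir$, the lattice of
Lefschetz thimbles corresponds to the $\hGamma$-integral structure.
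\end{theorem}

Twisted sectors, generic stabilizers and extended stacky fans are all
allowed. The mirror theorem is a hypothesis in \cite{Iri09} as well;
it has since been proved \cite{CCIT15,CCK}. The other hypothesis there,
unimodularity of the Euler pairing \cite[Assumption 2.7(c)]{Iri09},
is proved in Lemma \ref{lem:K}. Along the way we recover the central
charge formula for the structure sheaf \cite[Theorem 1.2]{Iri09}.

\begin{theorem}[see Theorem \ref{thm:linebundles}]
\label{thm:cc}
In the same setting, the real thimble $\Gamma_\R$ corresponds to
$\cO_\cX$. In particular, for small positive $q$ and $z>0$,
\[
(2\pi z)^{n/2}\bigl(\unit,\cZ_K(\cO_\cX)(\tau(q),z)\bigr)_\orb
=\int_{\Gamma_\R}e^{-W_q/z}\omega_q .
\]
\end{theorem}

Let us explain the two computations. Write $\vol(t)$ for the volume of
the polytope $\{u\in\R_{\ge0}^m\;;\;\sum_iu_iD_i=t\}$. Fubini's theorem
gives the exact formula
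\begin{equation}
\label{eq:intro}
\int_{\Gamma_\R}e^{-W_q}\omega_q
=\int_{\R^m}\vol\Bigl(t-\sum_{i=1}^m x_iD_i\Bigr)
\prod_{i=1}^m e^{-x_i-e^{-x_i}}dx_i,\qquad t=-\log q .
\end{equation}
So the oscillatory integral is the expected volume of the moment
polytope when its facets are moved by independent Gumbel random
variables. On the K\"ahler cone we have $\vol(t)=\int_\cX e^{t}$, and
the Gumbel law has Laplace transform $\Gamma(1+s)$. Hence
\eqref{eq:intro} equals $\int_\cX e^{t}\prod_i\Gamma(1+D_i)+o(1)$ in
the large radius limit. Inserting a monomial in the integrand gives the
same statement for each twisted sector. These leading terms determine
a flat section, and Theorem \ref{thm:cc} follows.

Monodromy now attaches a cycle $\Gamma_\xi$ to each line bundle
$\cL_\xi$. We write this cycle as a graph over $\Gamma_\R$. For nef
$\xi$, each lattice point of the polytope of $\xi$ then contributes $1$
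to its intersection number with $\Gamma_\R$, so that this number is
$\chi(\cL_\xi)$. Thus the $\Gamma_\xi$ span a unimodular sublattice of
full rank, which has to be all of $\Lambda$.

In \cite{Iri09} the central charge formula is obtained by deforming
both sides equivariantly, bounding the rank of a GKZ system through its
characteristic variety, finding a connection coefficient at each fixed
point, and summing by localization. The pairings are compared by a
separate argument with the Lefschetz decomposition. The two
computations above replace these steps. Fang \cite{Fang} and
Fang--Zhou \cite{FZ} describe the mirror cycles by the
coherent-constructible correspondence; the integrals are again
evaluated with the equivariant GKZ system.
Aleshkin--Fang--Wang \cite{AFW} prove the central charge formula for
line bundles by Fourier inversion and the residue computation of
Aleshkin--Liu \cite{AL}, assuming that $\cX$ is Fano with trivial
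generic stabilizer. Our argument needs no equivariant parameters,
residues or categories.

Several of our ingredients have precedents. Formula \eqref{eq:intro} is
Fourier dual to the factorization
$\prod_i\Gamma(D_i)=\prod_i\Gamma(1+D_i)/\prod_iD_i$ which underlies
the Mellin transform approach \cite{Iri23,AFW}, and Iritani
\cite{Iri25} has pointed out that the central charge smooths the
Duistermaat--Heckman measure. The idea of extracting the
$\hGamma$-class from volumes of polytopes is due to
Abouzaid--Ganatra--Iritani--Sheridan \cite{AGIS}. Closest to our first
step is the work of Han \cite{Han} on toric Calabi--Yau stacks, where
twisted sectors are detected by monomials and leading terms are
promoted to exact identities by differential equations. Both papers cut
the cycle into tropical pieces and add up the contributions; the
convolution makes this unnecessary. Our graphs are topological versions
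of the Lagrangian sections of Abouzaid \cite{Abo} and Hanlon
\cite{Hanlon}, whose Floer cohomology is given by lattice points.
Cycles of ample polytopes also serve as test classes in the recent work
of Wuebben \cite{Wue}, which takes the matching of the lattices as an
input. Defining $\Mir$ monomial by monomial follows Borisov--Horja
\cite{BH} and Coates--Corti--Iritani--Tseng \cite{CCIT20}.

Section \ref{sec:A} sets up the A-model and treats the $K$-group.
Section \ref{sec:B} contains the two computations. In Section
\ref{sec:mirror} we construct $\Mir$ and compare the lattices. Two
routine verifications are placed in the Appendix.

From \cite{Iri09} we take only definitions and conventions, including
the standing assumption that quantum cohomology converges. Besides the
mirror theorem, we quote basic toric geometry, the orbifold index
theorem and Chern character, the formal properties of the quantum
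connection, and the general theory of non-degenerate Laurent
polynomials. These results are stated where they first appear.

\vspace{5pt}
\noindent{\bf Notation}
\vspace{5pt}

\begin{tabular}{ll}
$\iu$ & $\sqrt{-1}$ \\
$\ceil{a}$, $\{a\}$ & ceiling and fractional part (entrywise for vectors) \\
$e_1,\dots,e_m$ & standard basis of $\Z^m$ \\
$\supp u$ & $\{i\;;\;u_i\neq0\}$ \\
$u\ge0$ & every entry of $u$ is non-negative \\
$n$, $N$ & $\dim_\C\cX$, $\dim_\C H^*_\orb(\cX)$.
\end{tabular}

\section{Integral structure for toric orbifolds}
\label{sec:A}

In this section we fix the notation and show that the $K$-group is
spanned by line bundles and is unimodular. Our references for toric
geometry are \cite{BCS,CLS}.

\subsection{Toric orbifolds}
\label{subsec:toric}

The initial data are a torus $\T\cong(\C^*)^r$ with cocharacter lattice
$\bL$, characters $D_1,\dots,D_m\in\bL^\vee$, and a vector
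$\eta\in\bL^\vee_\R$. Put
\[
D\colon\R^m\to\bL^\vee_\R,\quad Du=\sum_iu_iD_i,
\qquad \hrho=D_1+\dots+D_m .
\]
A set $A\subset\{1,\dots,m\}$ is an \emph{anticone} if
$\eta\in\sum_{i\in A}\R_{>0}D_i$. Let $\cA$ be the set of anticones.
One requires that $\{1,\dots,m\}\in\cA$, that $\{D_i\}_{i\in A}$ spans
$\bL^\vee_\R$ for $A\in\cA$, and that $Du\neq0$ for every non-zero
$u\ge0$. Then any set containing an anticone is an anticone, and a
minimal anticone indexes a basis of $\bL^\vee_\R$. The toric orbifold
\[
\cX=[\{Z\in\C^m\;;\;\supp Z\in\cA\}/\T]
\]
has dimension $n=m-r$ and a projective coarse moduli space. A character
$\xi\in\bL^\vee$ gives a line bundle $\cL_\xi$. We write
$\xi\mapsto\ov\xi$ for the linear extension of
$\xi\mapsto c_1(\cL_\xi)$; it sends $\hrho$ to $\rho$.

We embed $\bL$ in $\Z^m$ by $d\mapsto(d_i)_i$, $d_i=\pair{D_i}{d}$.
By the last requirement above,
\begin{equation}
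\label{eq:positive}
\text{some $l\in\bL$ has $l_i>0$ for all $i$.}
\end{equation}
Let $\bN=\Z^m/\bL$ and let $b_i\in\bN$ be the class of $e_i$. We
identify $M_\R:=\ker D$ with $\Hom(\bN,\R)$ by $u(b_i)=u_i$. For
$A\in\cA$ the vectors $b_i$, $i\notin A$, are linearly independent, and
the cones $\sigma_A$ they span form a complete fan in $\bN_\R$. We
number the indices so that $m'+1,\dots,m$ are those lying in every
anticone. Put $\cX^A=\{Z_i=0\text{ for }i\notin A\}\subset\cX$. If $A$
is minimal, $\cX^A$ is a point whose automorphism group $G_A\subset\T$
has order
\begin{equation}
\label{eq:order}
|G_A|=|\Z^A/\bL|=\Bigl|\bN\big/\sum_{i\notin A}\Z b_i\Bigr| .
\end{equation}

The \emph{extended K\"ahler cone} is the open convex cone
$\tC=\bigcap_{A\in\cA}\sum_{i\in A}\R_{>0}D_i$. Throughout the paper we
assume that $\hrho\in\cl(\tC)$. We fix a basis
$p_1,\dots,p_r\in\cl(\tC)$ of $\bL^\vee$; the sum $\bp=p_1+\dots+p_r$
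then lies in $\tC$. For a minimal anticone $A$ and $t\in\bL^\vee_\R$,
let $\theta^A(t)\in\R^m$ be the unique solution of $Du=t$ with
$\supp u\subset A$. We have $\theta^A(t)\ge0$ for $t\in\cl(\tC)$.

\begin{lemma}
\label{lem:polytope}
{\rm(i)} If $u\ge0$ and $Du\in\tC$, then $\supp u\in\cA$.

{\rm(ii)} If $\xi\in\bL^\vee\cap\cl(\tC)$, then
$\chi(\cL_\xi)=\#\{k\in\Z^m_{\ge0}\;;\;Dk=\xi\}$.
\end{lemma}

\begin{proof}
For $t\in\cl(\tC)$ let
$P_t=\{u\in D^{-1}(t)\;;\;u_i\ge0\text{ for }i\le m'\}$. As the fan is
complete, every affine function on $D^{-1}(t)$ is a constant plus a
non-negative combination of the $u_i$, $i\notin A$, for some minimal
$A$. Its minimum on $P_t$ is therefore attained at $\theta^A(t)$. Hence
$P_t$ is the convex hull of the points $\theta^A(t)$, and in particular
$P_t\subset\R^m_{\ge0}$. For $t\in\tC$ we have $\supp\theta^A(t)=A$,
which gives (i).

The monomials $Z^k$, $k\in P_\xi\cap\Z^m$, form a basis of
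$H^0(\cX,\cL_\xi)$. The direct image of $\cL_\xi$ on the coarse moduli
space is either zero or the sheaf of the round-down of a nef invariant
$\Q$-divisor. Its higher cohomology vanishes by Demazure's theorem
\cite[Section 9.3]{CLS}. This gives (ii).
\end{proof}

The ring $H^*(\cX^A)$ is generated by the classes $\ov\xi$ and
satisfies Poincar\'e duality. Its dimension is the number of minimal
anticones contained in $A$. Let $dt$ be the Lebesgue measure on
$\bL^\vee_\R$ normalized by $\bL^\vee$. For any $t\in\bL^\vee_\R$, let
$\vol_A(t)$ be the volume of $\{u\in\R^A_{\ge0}\;;\;Du=t\}$ for the
quotient measure $du/dt$. By \eqref{eq:positive} this polytope has
diameter $O(|t|)$, so $\vol_A$ has polynomial growth. The
Duistermaat--Heckman formula \cite{DH} reads
\begin{equation}
\label{eq:DH}
\vol_A(t)=\int_{\cX^A}e^{\ov t}\qquad\text{for }t\in\tC .
\end{equation}

For $d\in\bL_\Q$ put $A_d=\{i\;;\;d_i\in\Z\}$, and let
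$\K=\{d\in\bL_\Q\;;\;A_d\in\cA\}$. The components of the inertia stack
$I\cX$ are indexed by $\K/\bL$. The component $\cX_d$ is $\cX^{A_d}$
with the automorphism $\exp(-2\pi\iu d)$, and the involution $\inv$
exchanges $\cX_d$ and $\cX_{-d}$. Whenever $d$ is fixed we write
\begin{equation}
\label{eq:ac}
c_i=\ceil{d_i}-d_i,\qquad
a_i=1-\{d_i\}=\begin{cases}1&(i\in A_d),\\ c_i&(i\notin A_d).\end{cases}
\end{equation}
The age of $\cX_d$ is $\iota_d=\sum_ic_i$. We denote the unit class of
$\cX_d$ by $\unit_d$, and the components of
$\alpha\in H^*_\orb(\cX)=H^*(I\cX)$ by $\alpha_d$. The orbifold
Poincar\'e pairing is
$(\alpha,\alpha')_\orb=\sum_d\int_{\cX_d}\alpha_d\,\alpha'_{-d}$.
Counting pairs $(d,A)$ with $A\subset A_d$ minimal, we get
\begin{equation}
\label{eq:N}
N=\sum_{A\text{ minimal}}|G_A| .
\end{equation}

\subsection{The $K$-group}

Since $\cX$ is the quotient of a compact manifold by a compact torus,
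the orbifold Chern character
$\tch\colon K(\cX)\otimes\C\to H^*(I\cX)$ is an isomorphism
\cite[Theorem 5.1]{AR}. By Kawasaki's theorems \cite{Kaw79,Kaw81},
$\chi(E):=\int_{I\cX}\tch(E)\,\tTd(T\cX)$ is an integer for every
$E\in K(\cX)$, and is the Euler characteristic when $E$ is holomorphic.
Let $\ov K$ be $K(\cX)$ modulo torsion.

\begin{lemma}
\label{lem:K}
The group $\ov K$ is free of rank $N$ and is generated by the $\cL_\xi$
with $\xi\in\bL^\vee\cap\cl(\tC)$. The pairing $\chi(E\otimes E')$ on
$\ov K$ is unimodular.
\end{lemma}

\begin{proof}
We use opposite Bia{\l}ynicki-Birula cells. (For the algebraic
$K$-group, compare \cite{BHK,Kawamata}.) The moment polytope $P_\eta$
is simple, with vertices $\theta^A(\eta)$. The edges at the vertex $A$
are indexed by the coordinate $i\notin A$ that becomes positive. Choose
a linear function taking distinct values $h_A$ at the vertices. Let
$A^+$ (resp.\ $A^-$) be the union of $A$ and the indices of the
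ascending (resp.\ descending) edges. Then $A$ is the lowest vertex of
the face corresponding to $\cX^{A^+}$ and the highest vertex of the
face corresponding to $\cX^{A^-}$.

Extend each character $\psi$ of $G_A$ to some $\xi_\psi\in\bL^\vee$ and
put
\[
E^\pm_{A,\psi}=\cL_{\pm\xi_\psi}\otimes[\cO_{\cX^{A^\pm}}]
=\cL_{\pm\xi_\psi}\prod_{i\notin A^\pm}(1-\cL_{-D_i}).
\]
If $h_A>h_B$, then $\cX^{A^+}$ and $\cX^{B^-}$ are disjoint, so
$\chi(E^+_{A,\psi}\otimes E^-_{B,\psi'})=0$. If $A=B$, they meet
transversally in $BG_A$, so this number is $\delta_{\psi\psi'}$. By
\eqref{eq:N} these numbers form a unitriangular $N\times N$ matrix.
Both families are therefore bases of $\ov K\otimes\C$. An element of
$\ov K$ pairs integrally with each family, so its coordinates in the
other family are integers. Thus both are $\Z$-bases of $\ov K$, and the
pairing is unimodular.

In particular, finitely many line bundles generate $\ov K$. Tensoring
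them with a high power of $\cL_{\bp}$ gives generators whose characters
lie in $\tC$.
\end{proof}

\subsection{Quantum $D$-module and $\hGamma$-integral structure}

The quantum $D$-module is the trivial bundle $F$ with fiber
$H^*_\orb(\cX)$ over the $(\tau,z)$-space, with the connection
\[
\nabla_\phi=\partial_\phi+z^{-1}\phi\circ_\tau,\qquad
\nabla_{z\partial_z}=z\partial_z-z^{-1}\mathcal E\circ_\tau+\mu
\]
and the flat pairing $(\cdot,\cdot)_\orb$ between the fibers at $-z$
and $z$. Here $\mathcal E$ is the Euler field. The operator $\mu$ acts
on $H^{2j}(\cX_d)$ by $j+\iota_d-n/2$ and is skew-adjoint. We need the
following standard properties of the fundamental solution $L(\tau,z)$
defined by descendant invariants (see \cite[Chapter 10]{CK}, and
\cite{Tseng} for orbifolds).
\begin{itemize}
\item[(L1)] The flat sections are $L(\tau,z)z^{-\mu}z^\rho\alpha$,
$\alpha\in H^*_\orb(\cX)$.
\item[(L2)] $(L(\tau,-z)\alpha,L(\tau,z)\alpha')_\orb=(\alpha,\alpha')_\orb$.
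\item[(L3)] In the large radius limit $L(\tau,z)e^{\tau_{0,2}/z}$ tends
to the identity, locally uniformly in $z\in\C^*$. Here $\tau_{0,2}$ is
the component of $\tau$ in $H^2(\cX)$.
\end{itemize}

Write the section in the Introduction as
$\cZ_K(E)=L(\tau,z)z^{-\mu}z^\rho\Psi(E)$. The map $\Psi$ induces an
isomorphism $\ov K\otimes\C\cong H^*_\orb(\cX)$. The tangent bundle is
stably $\bigoplus_i\cL_{D_i}$, so that
\[
\hGamma(T\cX)_d=\prod_{i=1}^m\Gamma(1-c_i+\ov D_i),\qquad
\tch(\cL_\xi)_d=e^{-2\pi\iu\pair{\xi}{d}}e^{\ov\xi}.
\]
Hence, in the notation \eqref{eq:ac},
\begin{equation}
\label{eq:Psi}
\Psi(\cL_\xi)_{-d}=(2\pi)^{-n/2}\,e^{2\pi\iu(\ov\xi-\pair{\xi}{d})}
\prod_{i=1}^m\Gamma(a_i+\ov D_i).
\end{equation}

\section{Landau-Ginzburg model and the real thimble}
\label{sec:B}

In this section we compute the intersection numbers of the real thimble
and the leading terms of its periods. Gromov-Witten theory plays no
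role here.

\subsection{Dominant terms of the potential}

For $q\in(\C^*)^r$ write $\log q=\sum_ap_a\log q_a$ and
$q^d=e^{\pair{\log q}{d}}$. The Landau-Ginzburg model is
\[
Y_q=\{w\in(\C^*)^m\;;\;w^l=q^l\text{ for all }l\in\bL\},\qquad
W_q=w_1+\dots+w_m .
\]
The variety $Y_q$ is a torsor under $\Hom(\bN,\C^*)$ and has
$|\bN_{\rm tor}|$ components. A basis of $\bN/\bN_{\rm tor}$ gives
coordinates $y_1,\dots,y_n$ on each component, in which $w_i$ is a
constant times $y^{b_i}$. The volume form is
$\omega_q=|\bN_{\rm tor}|^{-1}\,d\log y_1\cdots d\log y_n$.

Put $\|w\|=\max(1,|w_1|,\dots,|w_m|)$. This is a proper function on
$Y_q$ by \eqref{eq:positive}. Fix a norm on $\bN_\C$, and choose
$\kappa>0$ with
$|\sum_{i\notin A}w_ib_i|\ge2\kappa\max_{i\notin A}|w_i|$ for all
$A\in\cA$ and $w\in\C^m$. Then fix $\delta>0$ with $m\delta\le1/2$ and
$\delta\sum_i|b_i|\le\kappa$. Let
$V=\{q\;;\;0<|q_a|<\epsilon\text{ for all }a\}$.

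\begin{lemma}
\label{lem:dominant}
If $\epsilon$ is small enough, then
$A(w):=\{i\;;\;|w_i|<\delta\|w\|\}$ is an anticone for all $q\in V$ and
$w\in Y_q$.
\end{lemma}

\begin{proof}
Put $u_i=\max(0,\log(\delta\|w\|/|w_i|))$, so that $\supp u=A(w)$. The
number $u_i$ differs from $\log(\|w\|/|w_i|)\ge0$ by at most
$|\log\delta|$. Therefore
\[
Du=\hrho\log\|w\|+\sum_ap_a\log\frac{\epsilon}{|q_a|}
+\Bigl(\bp\log\frac1\epsilon+O(1)\Bigr),
\]
where $O(1)$ is bounded independently of $w$, $q$ and $\epsilon$. The
first two terms lie in $\cl(\tC)$, and the last lies in $\tC$ for small
$\epsilon$. Now apply Lemma \ref{lem:polytope}(i).
\end{proof}

Take such an $\epsilon$. If $\|w\|>1$, the index of the largest
coordinate is not in $A(w)$. By the choice of $\kappa$ and $\delta$,
the logarithmic differential of $W_q$ thus satisfies
\begin{equation}
\label{eq:gradient}
\Bigl|\sum_{i=1}^m w_ib_i\Bigr|\ge\kappa\|w\|
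\qquad(q\in V,\ w\in Y_q,\ \|w\|>1).
\end{equation}
Let $\hS\subset\bN_\R$ be the convex hull of the $b_i$. By
\eqref{eq:positive}, the origin is an interior point of $\hS$.

\begin{corollary}
\label{cor:nondeg}
For $q\in V$ the potential $W_q$ is non-degenerate at infinity,
\emph{i.e.}\ $\sum_{b_i\in\Delta}w_ib_i$ has no zero on $Y_q$ for any
proper face $\Delta$ of $\hS$. Moreover
$|\bN_{\rm tor}|\,n!\Vol(\hS)=N$.
\end{corollary}

\begin{proof}
Choose $u\in M_\R$ with $u_i\le1$, with equality exactly when
$b_i\in\Delta$. If $w$ were a zero, the points $(e^{su_i}w_i)_i\in Y_q$
would violate \eqref{eq:gradient} as $s\to+\infty$.

For minimal $A$, the linear function
$(1,\dots,1)-\theta^A(\hrho)\in M_\R$ is at most $1$ on every $b_i$ and
equals $1$ for $i\notin A$. So $\hS\cap\sigma_A$ is the simplex spanned
by $0$ and the $b_i$, $i\notin A$. Add the volumes of these simplices,
using \eqref{eq:order} and \eqref{eq:N}.
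\end{proof}

\subsection{B-model $D$-module}

The definition of the B-model rests on the following general result.
See \cite{Kou}, \cite{Pham} and \cite[Sections 1, 2 and 4]{DS}; for the
duality and the dependence on parameters see also \cite{HR,ET}.

\begin{theorem}
\label{thm:laurent}
Let $f$ be a Laurent polynomial on $Y=(\C^*)^n$ which is non-degenerate
at infinity and whose Newton polytope $S$ has the origin in its
interior. Then the group $H_n(Y,\{\Re f\gg0\};\Z)$ of Lefschetz
thimbles is free of rank $n!\Vol(S)$. Integration against $e^{-f}$
identifies $\Omega^n(Y)/(d-df\wedge)\Omega^{n-1}(Y)$ with the dual of
its complexification, where $\Omega^\bullet$ denotes algebraic forms.
As $f$ varies with $S$ fixed, these groups form a local system, and
integrals over flat families of cycles are holomorphic and can be
differentiated under the integral sign.
\end{theorem}

Applying this to each component of $Y_q$, we get a local system
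\[
\Lambda_{q,z}=H_n(Y_q,\{\Re(W_q/z)\gg0\};\Z)
\]
of rank $N$ on $V\times\C^*$. Its parallel transport can be seen
directly from \eqref{eq:gradient}. Lift an invariant vector field on
$V\times\C^*$ to an invariant vector field in $(w,z)$. The derivative
of $W_q/z$ along the lift is $O(\|w\|)$, so a bounded vertical
correction makes it vanish where $\|w\|\ge2$. The flows of such lifts
locally trivialize the pairs $(Y_q,\{\Re(W_q/z)\ge R\})$, $R\gg0$. In
particular, a continuous family of maps $\R^n\to Y_q$ along which
$\Re(W_q/z)\to+\infty$ uniformly defines a flat family of classes.

Let $\tV\times\widetilde{\C^*}$ be the universal cover, with
coordinates $(\log q,\log z)$, and let $\Lambda\cong\Z^N$ be the group
of flat sections over it. Intersection of cycles gives a bilinear form
\[
[\gamma,\gamma')=\#\bigl(\gamma|_{(\log q,\,\log z+\pi\iu)}\cap
\gamma'|_{(\log q,\,\log z)}\bigr)\in\Z,
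\qquad\gamma,\gamma'\in\Lambda,
\]
which does not depend on the base point. Here we orient $Y_q$ by the
coordinates $(\arg y_1,\dots,\arg y_n,\log|y_1|,\dots,\log|y_n|)$. This
is the sign for which a thimble over a straight half-line has
$[\gamma,\gamma)=1$.

\begin{definition}
Let $\cR_{q,z}=\Omega^n(Y_q)/(zd+dW_q\wedge)\Omega^{n-1}(Y_q)$, and
write $[f]$ for the class of $f\omega_q$. The perfect pairing
\[
\pair{[f]}{\gamma}=(2\pi z)^{-n/2}\int_\gamma fe^{-W_q/z}\omega_q,
\qquad[f]\in\cR_{q,-z},\ \gamma\in\Lambda,
\]
makes $\cR$ a flat bundle on $V\times\C^*$. The \emph{B-model
$D$-module} $\cRz$ is the extension of $\cR$ to $V\times\C$ generated
by the sections $[w^k]$, $k\in\Z^m$. Its pairing is the dual of
$[\cdot,\cdot)$.
\end{definition}

Concretely, $\cR_{q,z}$ is the vector space spanned by the $[w^k]$
subject to the relations
\begin{equation}
\label{eq:relations}
[w^{k+l}]=q^l[w^k]\quad(l\in\bL),\qquad
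\sum_iu_i\bigl(zk_i[w^k]+[w^{k+e_i}]\bigr)=0\quad(u\in M_\R).
\end{equation}
For $\xi\in\bL^\vee_\C$ let $\partial_\xi$ be the derivative in
$\log q$ in the direction $\xi$. The vector field
$w_i\,\partial/\partial w_i$ lifts $\partial_{D_i}$ and preserves the
forms $\omega_q$. Hence
\begin{equation}
\label{eq:GM}
z\nabla_{\partial_{D_i}}[w^k]=zk_i[w^k]+[w^{k+e_i}].
\end{equation}

When $\log q$ and $\log z$ are real, the \emph{real thimble}
$\Gamma_\R=Y_q\cap\R^m_{>0}$, oriented by $\omega_q$, defines a class
in $\Lambda_{q,z}$. We extend it to an element $\Gamma_\R\in\Lambda$,
and define its monodromy translates $\Gamma_\xi\in\Lambda$ by
\[
\Gamma_\xi|_{(\log q,\,\log z)}
=\Gamma_\R|_{(\log q-2\pi\iu\xi,\,\log z)},\qquad\xi\in\bL^\vee .
\]
Since $[\cdot,\cdot)$ does not depend on the base point,
\begin{equation}
\label{eq:invariance}
[\Gamma_\xi,\Gamma_{\xi'})=[\Gamma_{\xi-\xi'},\Gamma_\R).
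\end{equation}

\subsection{Intersection numbers and lattice points}

\begin{proposition}
\label{prop:count}
If $\xi\in\bL^\vee\cap\cl(\tC)$, then
$[\Gamma_\xi,\Gamma_\R)=\#\{k\in\Z^m_{\ge0}\;;\;Dk=\xi\}$.
\end{proposition}

\begin{proof}
Take $\log q$ real and $\log z=0$. By Lemma \ref{lem:dominant}, the
open sets $\{w\;;\;A\subset A(w)\}$, with $A$ minimal, cover
$\Gamma_\R$. Choose a smooth partition of unity $\{\lambda_A\}$
subordinate to this cover and put
\[
\theta(w)=\sum_A\lambda_A(w)\,\theta^A(\xi+\hrho/2)\in\R^m .
\]
Then
\begin{equation}
\label{eq:theta}
\theta(w)\ge0,\qquad D\theta(w)=\xi+\hrho/2,\qquad
\theta_i(w)=0\ \text{ if }w_i\ge\delta\|w\| .
\end{equation}
For $0\le s\le1$ define
\[
\varphi_s(w)=\bigl(w_i\,e^{2\pi\iu s(\frac12-\theta_i(w))}\bigr)_{i=1}^m,
\qquad w\in\Gamma_\R .
\]
By \eqref{eq:theta}, $\varphi_s$ maps $\Gamma_\R$ into the fiber over
$\log q-2\pi\iu s\xi$. For $\|w\|>1$ we also have
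\[
\Re\frac{W(\varphi_s(w))}{e^{\pi\iu s}}
=\sum_iw_i\cos(2\pi s\theta_i(w))\ge(1-m\delta)\|w\|\ge\tfrac12\|w\| .
\]
So $\varphi_s$ is the parallel transport of $\Gamma_\R$ along the path
$(\log q-2\pi\iu s\xi,\pi\iu s)$. The number $[\Gamma_\xi,\Gamma_\R)$
is therefore the intersection number of $\varphi_1$ with $\Gamma_\R$.

We have $\varphi_1(w)\in\Gamma_\R$ exactly when
$\theta(w)=k+(\frac12,\dots,\frac12)$ for some $k\in\Z^m$. By
\eqref{eq:theta} this forces $k\ge0$ and $Dk=\xi$. For every
$k\in\Z^m_{\ge0}$ with $Dk=\xi$, consider
\[
h_k=k+(\tfrac12,\dots,\tfrac12)-\theta\colon\Gamma_\R\to M_\R .
\]
Near the zeros of $h_k$, the cycle $\varphi_1$ is the graph
$\arg w=2\pi h_k$ over $\Gamma_\R$. With our orientation, these zeros
contribute the degree of $h_k$ over $0$.

To find this degree, fix $w^0\in\Gamma_\R$ and compare $h_k$ with the
orientation preserving diffeomorphism
$\ell\colon\Gamma_\R\to M_\R$, $\ell(w)=(\log(w_i/w^0_i))_i$. Suppose
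that $\|w\|>\|w^0\|$ and that $w_i$ is the largest coordinate of $w$.
Then $h_k(w)_i=k_i+\frac12>0$ by \eqref{eq:theta}, and $\ell(w)_i>0$.
So the linear homotopy from $h_k$ to $\ell$ has no zeros outside a
compact set, and the degree is $1$.
\end{proof}

\subsection{Oscillatory integrals and volumes}

\begin{proposition}
\label{prop:volume}
Fix $d\in\K$, $z>0$ and $t_0\in\bL^\vee_\R$, and let $c_i$, $a_i$ be as
in \eqref{eq:ac}. Put $t=t_0+s\bp$ and $\log q=\hrho\log z-t$. Then, as
$s\to+\infty$,
\begin{equation}
\label{eq:volume}
z^{-\iota_d}\int_{\Gamma_\R}w^ce^{-W_q/z}\omega_q
=\int_{\cX_d}e^{\ov t}\prod_{i=1}^m\Gamma(a_i+\ov D_i)+o(1).
\end{equation}
\end{proposition}

\begin{proof}
The substitution $w_i=ze^{-x_i}$ identifies $\Gamma_\R$ with
$D^{-1}(t)$. It takes $\omega_q$ to the quotient measure $dx/dt$,
because $D(\Z^m)$ has index $|\bN_{\rm tor}|$ in $\bL^\vee$. Put
$A=A_d$ and $g(x)=\prod_ie^{-a_ix_i-e^{-x_i}}$. Since $e^{-e^{-x}}$ is
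the primitive of $e^{-x-e^{-x}}$ that vanishes at $-\infty$, we have
\[
z^{-\iota_d}w^ce^{-W_q/z}=\prod_{i=1}^me^{-c_ix_i-e^{-x_i}}
=\int_{\R^A_{\ge0}}g(x-u)\,du .
\]
Integrate over $D^{-1}(t)$ and take $x-u$ as a new variable. The
integrand is positive, so Fubini's theorem shows that the left-hand
side of \eqref{eq:volume} equals
\begin{equation}
\label{eq:convolution}
\int_{\R^m}g(x)\vol_A(t-Dx)\,dx .
\end{equation}
On the other hand, Euler's integral
$\int_\R e^{-ax-e^{-x}}dx=\Gamma(a)$ and its derivatives in $a$ show
that the main term on the right-hand side equals
\begin{equation}
\label{eq:euler}
\int_{\R^m}g(x)\Bigl(\int_{\cX^A}e^{\ov{t-Dx}}\Bigr)dx .
\end{equation}
As $\tC$ is an open cone containing $\bp$, there is $\nu>0$ such that
$t-Dx\in\tC$ for $|x|\le\nu s$ and $s\gg0$. On this ball the integrands
of \eqref{eq:convolution} and \eqref{eq:euler} agree by \eqref{eq:DH}.
Outside it, both are bounded by $g(x)$ times a polynomial in $|x|$
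independent of $s$. Every $a_i$ is positive, so $g$ decays
exponentially, and the difference tends to $0$.
\end{proof}

\section{Mirror symmetry and integral structures}
\label{sec:mirror}

We now construct $\Mir$ and apply the two propositions of the previous
section. We work over $\tV$, and use the same letters $F$, $\nabla$,
$L$, $\cZ_K$ for the pull-backs by the mirror map.

\subsection{$I$-function and the mirror isomorphism}

For $a\in\Q$ put
\[
B_a(x)=\frac{\prod_{\nu\in a+\Z,\ \nu\le0}(x+\nu z)}
{\prod_{\nu\in a+\Z,\ \nu\le a}(x+\nu z)} ,
\]
where common factors are cancelled. Then $(x+az)B_a=B_{a-1}$. Moreover
$B_a=1$ for $-1<a\le0$, and $x$ divides $B_a$ when $a$ is a negative
integer. For $k\in\Z^m$ define
\[
I_k(q,z)=q^{\ov p/z}\sum_{\beta\in\K}q^\beta
\prod_{i=1}^mB_{\beta_i-k_i}(\ov D_i)\,\unit_\beta,
\qquad q^{\ov p/z}:=e^{\ov{\log q}/z}.
\]
Comparing terms, we find
\begin{equation}
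\label{eq:Irelations}
I_{k+l}=q^lI_k\quad(l\in\bL),\qquad
z\partial_{D_i}I_k=zk_iI_k+I_{k+e_i}.
\end{equation}
By \eqref{eq:positive} and \eqref{eq:Irelations}, each $I_k$ is
obtained from $I_0$ by applying a polynomial in $z$, $q_a^{\pm1}$ and
the $z\partial_{D_i}$.

\begin{lemma}
\label{lem:leading}
For $d\in\K$ we have
$q^{-d}I_{\ceil d}=q^{\ov p/z}(\unit_d+\text{\rm h.o.t.})$, where
{\rm h.o.t.}\ is a power series without constant term in roots of
$q_1,\dots,q_r$.
\end{lemma}

\begin{proof}
Let $A=\{i\in A_\beta\;;\;\beta_i\ge d_i\}$. The $\beta$-term of
$I_{\ceil d}$ is divisible by $\prod_{i\in A_\beta\setminus A}\ov D_i$.
If $A\notin\cA$, the sections $Z_i$, $i\in A_\beta\setminus A$, have no
common zero on $\cX_\beta$, and the term vanishes. If $A\in\cA$, every
$\xi\in\cl(\tC)$ is a non-negative combination of the $D_i$, $i\in A$,
so that $\pair{\xi}{\beta-d}\ge0$. This applies to $\xi=p_a$. Finally,
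for $\beta=d$ all the factors $B$ equal $1$.
\end{proof}

The series $I_0$ is the $I$-function of $\cX$. It converges for small
$\epsilon$ (Appendix \ref{app:convergence}), and hence so do all $I_k$.
The \emph{mirror map} $\tau(q)=\ov{\log q}+\text{h.o.t.}$ is the
coefficient of $z^{-1}$ in $I_0$. The \emph{mirror theorem} is the
equality of the $I$-function and the $J$-function:
\begin{equation}
\label{eq:mirrorthm}
I_0(q,z)=L(\tau(q),z)^{-1}\unit .
\end{equation}

\begin{proposition}
\label{prop:Mir}
For small $\epsilon$, the formula $\Mir[w^k]=L(\tau(q),z)I_k(q,z)$
defines an isomorphism $\Mir\colon\cRz\to\cO(F)$ over $\tV\times\C$. It
sends $[1]$ to $\unit$ and preserves the connections in the
$q$-directions.
\end{proposition}

\begin{proof}
We have $\sum_iu_i\partial_{D_i}=0$ for $u\in M_\R$. So
\eqref{eq:Irelations} shows that the $I_k$ satisfy the relations
\eqref{eq:relations}, and $\Mir$ is well defined for $z\neq0$. It
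preserves the connections in the $q$-directions by \eqref{eq:GM},
\eqref{eq:Irelations} and (L1). By \eqref{eq:mirrorthm},
$\Mir[1]=\unit$. Hence $\Mir[w^k]$ is obtained from $\unit$ by applying
a polynomial in $z$, $q_a^{\pm1}$ and the $z\nabla_{\partial_{D_i}}$.
In particular it is regular at $z=0$.

Choose a basis of $H^*_\orb(\cX)$ whose elements have the form
$\phi=P(\ov D_1,\dots,\ov D_m)\unit_d$ with $P$ a polynomial. The
sections
\[
\tilde\phi=L(\tau(q),z)\,
P(z\partial_{D_1},\dots,z\partial_{D_m})\bigl(q^{-d}I_{\ceil d}\bigr)
\]
lie in $\Mir(\cRz)$ and so are entire in $z$. By Lemma
\ref{lem:leading} and (L3), $\tilde\phi\to\phi$ as $q\to0$, locally
uniformly in $z\in\C^*$. So for each fixed $z\neq0$, $\Mir$ is
surjective at some $q$. A map of flat bundles on $\tV$ has constant
rank, and both bundles have rank $N$. Thus $\Mir$ is an isomorphism
over $\tV\times\C^*$. By the maximum principle, $\tilde\phi\to\phi$
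uniformly on $|z|\le1$. After shrinking $\epsilon$, the $\tilde\phi$
therefore form a frame of $F$ along $z=0$, and $\Mir(\cRz)=\cO(F)$.
\end{proof}

\begin{remark}
The proof expresses every $[w^k]$ as a single-valued differential
operator applied to $[1]$. So $\Mir$ is the only map of $D$-modules
sending $[1]$ to $\unit$, and it coincides with the isomorphism in
\cite[Proposition 4.8]{Iri09}. For the same reason it descends from
$\tV$ to $V$ when $F$ is divided by the Galois action of
$H^2(\cX,\Z)$, as is done there.
\end{remark}

\subsection{Line bundles and the real thimble}

As in \cite[Section 4.3.1]{Iri09}, the section $s_\gamma$ of $F$
\emph{corresponding} to $\gamma\in\Lambda$ is defined by
\[
(\Mir[f],s_\gamma)_\orb=\pair{[f]}{\gamma}
\qquad\text{for all }[f]\in\cR_{q,-z}.
\]
It is holomorphic on $\tV\times\widetilde{\C^*}$ and flat in the
$q$-directions. The map $\gamma\mapsto s_\gamma$ is injective, also
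after tensoring with $\C$.

\begin{theorem}
\label{thm:linebundles}
We have $s_{\Gamma_\xi}=\cZ_K(\cL_\xi)$ for all $\xi\in\bL^\vee$.
\end{theorem}

\begin{proof}
Write $s_{\Gamma_\R}=Lz^{-\mu}z^\rho\alpha$, where $\alpha$ is a
holomorphic function of $\log z$ alone. By (L2) and the
skew-adjointness of $\mu$,
\begin{equation}
\label{eq:period}
\pair{[w^k]}{\Gamma_\R}=\bigl(z^\rho z^\mu I_k(q,-z),\alpha\bigr)_\orb
\qquad\text{for all }k\in\Z^m .
\end{equation}
Take $d$, $z$, $t=t_0+s\bp$ and $q$ as in Proposition
\ref{prop:volume}. Put $k=\ceil d$ and multiply \eqref{eq:period} by
$z^{n/2-\iota_d}q^{-d}$. On $\Gamma_\R$ we have
$q^{-d}w^{\ceil d}=w^c$. Apply Proposition \ref{prop:volume} and
\eqref{eq:Psi} to the left-hand side. To the right-hand side apply
Lemma \ref{lem:leading} and the identity
$z^\rho z^\mu q^{-\ov p/z}\unit_d=z^{\iota_d-n/2}e^{\ov t}\unit_d$.
The higher order terms decay exponentially in $s$, and we obtain
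\[
\int_{\cX_d}e^{\ov t}\,\Psi(\cO_\cX)_{-d}
=\int_{\cX_d}e^{\ov t}\,\alpha_{-d}+o(1)\qquad(s\to+\infty).
\]
Both integrals are polynomials in $s$, so they are equal, in particular
at $t=t_0$. As $t_0$ varies, the classes $e^{\ov t_0}$ span
$H^*(\cX_d)$. Poincar\'e duality now gives $\alpha=\Psi(\cO_\cX)$ for
real $\log z$, and hence for all $\log z$.

Next replace $\log q$ by $\log q-2\pi\iu\xi$ in \eqref{eq:period}. The
left-hand side becomes $\pair{[w^k]}{\Gamma_\xi}$. The
$\cX_d$-component of $z^\rho z^\mu I_k(q,-z)$ is multiplied by
$e^{2\pi\iu(\ov\xi-\pair{\xi}{d})}$. By \eqref{eq:Psi}, this has the
same effect as replacing $\Psi(\cO_\cX)$ by $\Psi(\cL_\xi)$.
\end{proof}

Taking $\xi=0$ and pairing with $\Mir[1]=\unit$, we obtain Theorem
\ref{thm:cc}.

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:K} and Theorem \ref{thm:linebundles}, the assignment
$\cL_\xi\mapsto\Gamma_\xi$ extends to an injective homomorphism
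\[
\mir\colon\ov K\to\Lambda\qquad\text{with}\qquad s_{\mir(E)}=\cZ_K(E).
\]
Both groups have rank $N$, so the image has finite index. In particular
every $s_\gamma$ is flat in the $z$-direction too, which means that
$\Mir$ preserves the full connections.

By Proposition \ref{prop:count} and Lemma \ref{lem:polytope}(ii), the
additive functions $E\mapsto[\mir(E),\Gamma_\R)$ and $E\mapsto\chi(E)$
agree on the generators given in Lemma \ref{lem:K}. So they agree on
$\ov K$. Then \eqref{eq:invariance} gives
$[\Gamma_\xi,\Gamma_{\xi'})=\chi(\cL_{\xi-\xi'})$ for all $\xi$ and
$\xi'$, that is,
\begin{equation}
\label{eq:isometry}
[\mir(E),\mir(E'))=\chi(E\otimes E'^\vee),\qquad E,E'\in\ov K .
\end{equation}
The right-hand side is unimodular by Lemma \ref{lem:K}. Taking Gram
determinants, we get
\[
\pm1=[\Lambda:\mir(\ov K)]^2\cdot\det\Lambda ,
\]
where $\det\Lambda\in\Z$ is the determinant of $[\cdot,\cdot)$. Hence
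$\mir(\ov K)=\Lambda$, and
\[
\{s_\gamma\;;\;\gamma\in\Lambda\}=\cZ_K(K(\cX)).
\]
This is the matching of the integral structures. That $\Mir$ also
preserves the pairings follows from \eqref{eq:isometry}; see Appendix
\ref{app:pairing}. \qed

\section{Appendix}

\subsection{Convergence of the $I$-function}
\label{app:convergence}

The proof of Lemma \ref{lem:leading} with $d=0$ shows that a non-zero
term of $I_0$ has $\pair{p_a}{\beta}\ge0$ and
$\sum_i\beta_i=\pair{\hrho}{\beta}\ge0$. We can write
\[
B_a(x)=z^{-\ceil a}\,\frac{\Gamma(1-\{-a\}+x/z)}{\Gamma(1+a+x/z)} .
\]
Put $R=1+\max_i|\beta_i|$. Stirling's formula and the reflection
formula give $|\Gamma(1+\beta_i+x)^{-1}|\le C^RR^{-\beta_i}$ for
$|x|\le1$, with an absolute constant $C$. By Cauchy's estimates, the
coefficient of $q^\beta$ is
$O\bigl(C^{mR}(R|z|)^{-\pair{\hrho}{\beta}}\bigr)=O(C^{mR})$, locally
uniformly in $z\in\C^*$. Since $R=O(1+\sum_a\pair{p_a}{\beta})$, the
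series converges on $\tV\times\C^*$ for small $\epsilon$.

\subsection{Compatibility with the pairings}
\label{app:pairing}

The B-model pairing is dual to $[\cdot,\cdot)$, and
$\gamma\mapsto s_\gamma$ is the inverse transpose of $\Mir$. In view of
\eqref{eq:isometry}, it therefore suffices to check that
\begin{equation}
\label{eq:mukai}
\bigl(\cZ_K(\cL_\xi)(e^{\pi\iu}z),\cZ_K(\cL_{\xi'})(z)\bigr)_\orb
=\chi(\cL_{\xi-\xi'}).
\end{equation}
This is the well-known relation between the $\hGamma$-class and the
Todd class \cite[Proposition 2.10]{Iri09}; we repeat the calculation
for completeness. By (L2), the left-hand side is
$(e^{\pi\iu\rho}\Psi(\cL_\xi),e^{\pi\iu\mu}\Psi(\cL_{\xi'}))_\orb$.
Put $\zeta=\xi-\xi'$. By \eqref{eq:Psi}, this is the sum over
$d\in\K/\bL$ of
\[
\frac1{(2\pi\iu)^n}\int_{\cX_d}e^{2\pi\iu(\ov\zeta-\pair{\zeta}{d})}
\prod_{i=1}^me^{\pi\iu(c_i+\ov D_i)}\,
\Gamma(a_i+\ov D_i)\,\Gamma(1-c_i-\ov D_i).
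\]
By the reflection formula, the $i$-th factor equals
\[
\frac{2\pi\iu\ov D_i}{1-e^{-2\pi\iu\ov D_i}}\quad(i\in A_d),\qquad
\frac{2\pi\iu}{1-e^{-2\pi\iu(c_i+\ov D_i)}}\quad(i\notin A_d).
\]
There are $n-\dim\cX_d$ factors of the second kind, so the powers of
$2\pi\iu$ cancel on integration. What remains is
$\int_{\cX_d}\tch(\cL_\zeta)\,\tTd(T\cX)$, and summing over $d$ gives
\eqref{eq:mukai}.

By \eqref{eq:mukai} and Lemma \ref{lem:K}, the $\hGamma$-integral
structure is self-dual. So Theorem \ref{thm:main} can equally be read
as saying that $\Mir$ maps the lattice in $\cR$ dual to the Lefschetz
thimbles onto $\cZ_K(K(\cX))$.

\end{document}
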